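# The Largest Genuinely Entangled State under Local Noise and a Near-Optimal Benchmark for Quantum Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

The size of the largest state with genuine multipartite entanglement (GME) is a common figure of merit for quantum processors. A recent comparison of nine cloud devices measured it with Greenberger–Horne–Zeilinger (GHZ) states and found that it falls far short of the register size on the larger devices. In this work, we determine how far any choice of state can raise this figure under local depolarizing noise, which also describes unmitigated symmetric readout error. For an error probability $p$ per qubit, we prove that the largest GME state has $(c_*+o(1))/p$ qubits, where $c_*$ is a universal constant with $0.8707\le c_*\le0.8718$. The corresponding constant for GHZ states is $0.7218$. We then construct a benchmark with constant $3\ln(4/3)\approx0.8630$, about 99% of the optimum. It uses as many entangling gates as the GHZ benchmark, single-qubit Pauli measurements, and a number of shots that does not grow with the size. No criterion based on mixtures of states with positive partial transpose has a larger constant, for any state. At the published median readout errors, our finite-size bound lies below the register size on seven of the nine devices. All results are analytical.

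## 1. Introduction

Comparing quantum processors requires tasks that every architecture can run and whose outcome can be checked at moderate cost. The generation of GME is such a task. It is usually assessed by preparing a GHZ state and testing whether its fidelity exceeds $1/2$.

Hernández et al. [1] applied this test, as part of the QuSquare suite, to nine cloud processors without error mitigation. Their best devices reached $N^*=27$ and $N^*=24$ qubits, out of 120 and 156, under a rule that only asks for compatibility with the threshold. Under their certification rule, four devices succeeded, with at most 16 qubits. GHZ states of more than 100 qubits have been reported with the help of readout mitigation [2,3]. Lyu [4] determined the entanglement depth that noisy GHZ states retain below fidelity $1/2$. For full $N$-partite entanglement, however, the GHZ threshold cannot be lowered: Gühne and Seevinck [5] proved that it is exact for GHZ-diagonal states.

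Other states can do better. Jungnitsch et al. [6] constructed cluster-state witnesses that work below fidelity $1/2$, and Xu et al. [7] strengthened them. Both works measured robustness against global white noise. In the converse direction, Filippov et al. [8] used entanglement-breaking maps to find noise levels at which every state of a few qubits loses GME. To our knowledge, two questions have remained open. How large can a GME state be at a given local error rate? Can that size be approached with a number of local measurements independent of the size?

This work answers both questions for depolarizing noise. We obtain four results.

1. An explicit condition on the single-qubit error rates makes **every** state biseparable (Theorem 1).
2. The optimal size over all states is $(c_*+o(1))/p$, with $0.8707\le c_*\le0.8718$ (Theorem 2).
3. A linear cluster state, measured with stabilizers drawn from a simple Markov chain, certifies GME up to $3\ln(4/3)/p-O(1)$ qubits (Theorem 3). This is asymptotically about 20% beyond the size at which the GHZ state becomes biseparable.
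4. The constant $3\ln(4/3)$ is optimal within the partial-transpose approach of Ref. [6], over all states (Proposition 4).

Section 2 introduces the noise model and the existing thresholds. Section 3 describes the tools and the benchmark, and Section 4 proves the results. Section 5 relates them to the data of Ref. [1], and Section 6 concludes. Three calculations are given in the appendices.

## 2. Background

### 2.1 Genuine Multipartite Entanglement under Local Noise

A state is *biseparable* if it is a mixture of pure states that each factorize across some bipartition, or cut. Otherwise it has GME. A *PPT mixture* is a mixture of states that each have a positive partial transpose across some cut [6]. Every biseparable state is a PPT mixture.

The depolarizing channel with error probability $p$ is

$$
\mathcal D_p=(1-p)\,\mathrm{id}+p\,\mathcal T,\qquad \mathcal T(\rho)=\tfrac13(X\rho X+Y\rho Y+Z\rho Z).
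$$

Throughout, we write

$$
r=\frac p{1-p},\qquad \lambda=1-\frac{4p}3 .
$$

The channel $\mathcal D_p^{\otimes N}$ multiplies the expectation of a Pauli string $P$ by $\lambda^{|P|}$, where the weight $|P|$ counts its non-identity factors. We denote by $N_{\max}(p)$ the largest $N$ for which $\mathcal D_p^{\otimes N}(\rho)$ has GME for some $\rho$.

Suppose that each qubit is read out once, in any basis, and that each outcome is flipped independently with probability $q$. The statistics are then those of ideal measurements on $\mathcal D_p^{\otimes N}(\rho)$, with $\lambda=1-2q$, that is, $p=3q/2$. If this state is biseparable, any valid GME test that treats the readout as ideal accepts with probability at most its significance level.

### 2.2 Existing Thresholds

The depolarized GHZ state is diagonal in the GHZ basis. Its largest weight is its fidelity,

$$
F_{\rm GHZ}=\tfrac12\left[(1-2p/3)^N+(2p/3)^N+(1-4p/3)^N\right]. \tag{1}
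$$

A GHZ-diagonal state has GME if and only if one of its weights exceeds $1/2$ [5]. As $p\to0$ with $Np\to x$, the threshold satisfies $e^{-2x/3}+e^{-4x/3}=1$. The GHZ constant is therefore

$$
c_{\rm GHZ}=\tfrac32\ln\tfrac{1+\sqrt5}2\approx0.7218 .
$$

The linear cluster state $|C\rangle$ is obtained from $|+\rangle^{\otimes N}$ by $N-1$ nearest-neighbour CZ gates, applied in two layers. Its stabilizer generators are $g_i=Z_{i-1}X_iZ_{i+1}$, with missing neighbours omitted. For $u,s\in\{0,1\}^N$, set

$$
g_u=\prod_i g_i^{u_i},\qquad |C_s\rangle=\prod_i Z_i^{s_i}|C\rangle .
$$

The vectors $|C_s\rangle$ form an orthonormal basis, and $g_u|C_s\rangle=(-1)^{u\cdot s}|C_s\rangle$.

Let $k(s)$ be the least number of intervals of three consecutive integers that cover the support of $s$. The witness of Xu et al. [7] has eigenvalue $-1$ on $|C\rangle$ and $1/(2^{k(s)}-1)$ on the other $|C_s\rangle$. In the limit above, the errors are well separated with probability tending to one, so $k(s)$ becomes Poisson with mean $x$. Their threshold thus solves

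$$
\sum_{k\ge1}\frac{x^k}{k!\,(2^k-1)}=1,
$$

which gives $x\approx0.860$. This is the largest constant that we could extract from earlier work. We know of no size-independent bound on the number of local measurements needed for that witness.

## 3. Methodology

### 3.1 Weight enumerators

For unit vectors $\psi,\varphi$ on $w\ge1$ qubits, define

$$
A_j=\sum_{|P|=j}|\langle\psi|P|\varphi\rangle|^2 ,
$$

with $A_j=0$ for $j>w$. These are Shor–Laflamme enumerators [9] of the rank-one operator $K=|\varphi\rangle\langle\psi|$. They satisfy $A_0\le1$ and $\sum_jA_j=2^w$. Miller et al. [10,11] used the enumerators of a given state to bound the noise robustness of its entanglement. Here we apply enumerators to the Kraus operators of the noise.

For $R\ge1$, let $\mathcal K_R\subset\mathbb R^{R+1}$ be the convex cone generated by all enumerators $(A_0,\dots,A_R)$ with $w\le R$ and by the coordinate vectors $e_1,\dots,e_R$. The generators form a compact set with coordinate sums at least one, so $\mathcal K_R$ is closed. Define

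$$
m_R(x)=\left(1,x,\frac{x^2}{2!},\dots,\frac{x^R}{R!}\right),\qquad
x_R=\min\{x\ge0:\ m_R(x)\in\mathcal K_R\}.
$$

Taking $\psi=\varphi=|0\rangle$ shows that $x_1\le1$. Since $\mathcal K_R\times[0,\infty)\subset\mathcal K_{R+1}$, the sequence $x_R$ is non-increasing. Our constant is

$$
c_*=\lim_{R\to\infty}x_R. \tag{2}
$$

Appendix A proves that $0.8707\le c_*\le x_4\le0.8718$.

Call a completely positive map *separating* if each of its outputs is a non-negative multiple of a biseparable state. Non-negative combinations of separating maps are separating. Let $\mathcal T_S=\prod_{i\in S}\mathcal T_i$, and let $\mathcal E_j$ be the average of $\mathcal T_S$ over all sets of size $j$. Then

$$
\mathcal D_p^{\otimes N}=(1-p)^N\sum_{j=0}^N\binom Nj r^j\,\mathcal E_j. \tag{3}
$$

**Lemma 1.**

(a) The maps $\mathcal T_S$ with $S\ne\emptyset$ and $\mathrm{id}+\mathcal T_i$ are separating for $N\ge2$. The maps $\mathrm{id}+3\mathcal T_i\mathcal T_j$ with $i\ne j$ are separating for $N\ge3$.

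(b) If $a\in\mathcal K_R$ and $N>R$, then $\sum_{j=0}^R a_j\mathcal E_j$ is separating.

*Proof.* Let $K=|\varphi\rangle\langle\psi|$ act on $w<N$ qubits. The operator $K\rho K^\dagger$ factorizes between those qubits and the rest. This remains true when $K$ is conjugated by single-qubit unitaries.

Expand $K$ in Pauli strings and average over Pauli conjugations. The cross terms cancel, leaving the separating map

$$
\rho\mapsto4^{-w}\sum_P|\langle\psi|P|\varphi\rangle|^2\,P\rho P .
$$

Next, average over the Clifford gates that cycle $X,Y,Z$ on each qubit. This replaces $P\rho P$ by $\mathcal T_{\operatorname{supp}P}(\rho)$.

The choices $K=|0\rangle\langle1|$, $K=|0\rangle\langle0|$ and a Bell projector give multiples of $\mathcal T_i$, $\mathrm{id}+\mathcal T_i$ and $\mathrm{id}+3\mathcal T_i\mathcal T_j$, respectively. Every $\mathcal T_S$ with $S\neq\emptyset$ ends with some $\mathcal T_i$, which proves (a).

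Averaging also over the positions of the $w$ qubits gives $4^{-w}\sum_jA_j\mathcal E_j$. Each $\mathcal E_j$ with $j\ge1$ is separating by (a), which proves (b). ∎

We also need two operators on a pair of qubits. Let $\Phi$ project onto $(|00\rangle+|11\rangle)/\sqrt2$, and set

$$
O_-=I-2\Phi,\qquad O_+=\tfrac13(I+2\Phi). \tag{4}
$$

Their partial transposes are $I-\mathrm{SWAP}$ and $(I+\mathrm{SWAP})/3$, which are positive semidefinite. The operator $O_-$ equals $-1$ on $\Phi$ and $1$ on the other Bell states. The operator $O_+$ equals $1$ on $\Phi$ and $1/3$ on the others.

### 3.2 Cluster-state benchmark

The benchmark compares two averages of the stabilizers $g_u$. For uniform $u$, the average is the fidelity $F=\langle C|\rho|C\rangle$, as in direct fidelity estimation [12]. The second average uses the following *Markov law*:

- The pair $(u_1,u_2)$ equals $00$ with probability $1/2$, and each other value with probability $1/6$.
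- Each later bit equals $1$ with probability $1/6$ if the two preceding bits are $00$, and with probability $1/2$ otherwise.

Let $\Omega$ be the average of $g_u$ under this law, and let $M=\operatorname{tr}(\Omega\rho)$. The GME criterion is

$$
F>\tfrac34M. \tag{5}
$$

To test it at significance level $\delta$, we turn it into a single-shot score, in the manner of Ref. [13]. Each of the $l$ shots proceeds as follows.

1. Prepare the cluster state.
2. With probability $4/7$, draw $u$ uniformly and record the $\pm1$ outcome of $g_u$.
3. Otherwise, draw $u$ from the Markov law and record minus the outcome of $g_u$.

The draws are independent of the prepared state and of earlier shots. Each $g_u$ is a signed Pauli string, so single-qubit measurements suffice. The expected score is $(4F-3M)/7$. The size $N$ **passes** if the mean score is at least

$$
\tau=\sqrt{2\ln(1/\delta)/l}.
$$

## 4. Results

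### 4.1 A bound for every state

**Theorem 1.** Let $N\ge3$, let qubit $i$ undergo $\mathcal D_{p_i}$ with $p_i<1$, and set $r_i=p_i/(1-p_i)$. If

$$
\sigma:=\sum_ir_i+\frac13\sum_{i<j}r_ir_j\ge1, \tag{6}
$$

then the output is biseparable for every input state.

*Proof.* The channel is proportional to $\sum_S\big(\prod_{i\in S}r_i\big)\mathcal T_S$. Subtract from this sum the map

$$
\frac1\sigma\Big[\sum_ir_i(\mathrm{id}+\mathcal T_i)+\sum_{i<j}\frac{r_ir_j}3(\mathrm{id}+3\mathcal T_i\mathcal T_j)\Big].
$$

The identity term cancels. Since $\sigma\ge1$, the remainder is a non-negative combination of maps $\mathcal T_S$ with $S\neq\emptyset$. Both parts are separating by Lemma 1(a). ∎

For equal rates, Theorem 1 covers $\lambda\le0.690$ at $N=3$ and $\lambda\le0.755$ at $N=4$. The state-independent ranges in Table I of Ref. [8] are $\lambda\le0.650$ and $\lambda\le0.715$.

### 4.2 The optimal size

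**Theorem 2.** With $c_*$ defined by Eq. (2),

$$
\lim_{p\to0}p\,N_{\max}(p)=c_*,\qquad 0.8707\le c_*\le0.8718 .
$$

The limit is achieved by graph states.

*Proof.* **Upper bound.** Fix $R$ and suppose that $N\ge x_R/p+R$. Then $N>R$, and for $1\le j\le R$,

$$
\binom Njr^j\ge\frac{((N-R)p)^j}{j!}\ge\frac{x_R^j}{j!}.
$$

The first $R+1$ coefficients of the sum in Eq. (3) therefore form a vector in $\mathcal K_R$. By Lemma 1, the channel is separating. Hence $N_{\max}(p)<x_R/p+R$ for every $R$, and $\limsup pN_{\max}\le c_*$.

**Lower bound: parameters.** Fix $0<x<x'<c_*$ and put $\gamma=1-x/x'$. Choose $R$ so that

$$
b:=\frac1{2^{R+1}-1}<\frac\gamma{2e}.
$$

The vector $m_R(x')$ lies outside the closed cone $\mathcal K_R$. Some linear functional is therefore non-negative on the cone and negative on this vector. Its coefficients $y_1,\dots,y_R$ are non-negative, because $e_j\in\mathcal K_R$. Its zeroth coefficient must then be negative, and we scale it to $-1$. This gives

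$$
A_0\le\sum_{j=1}^Ry_jA_j\quad\text{whenever }w\le R, \tag{7}
$$

and

$$
\sum_{j=1}^Ry_j\frac{x^j}{j!}\le\frac x{x'}\sum_{j=1}^Ry_j\frac{x'^j}{j!}<1-\gamma. \tag{8}
$$

Choose $L\ge2R$ with $\max_jy_j/(L-R)!<\gamma/(2e)$. By Appendix B, for all large $N$ there is a graph state $|G\rangle$ with the following property. Its reduced state on any set $S$ with $|S|\le N/2$ is proportional to a projector of rank at least $2^{\min(|S|,L)}$. In particular, $|G\rangle$ has no non-identity stabilizer of weight at most $L$.

**Lower bound: the witness.** Write $G=|G\rangle\langle G|$ and define

$$
W_G=-G+b(I-G)+\sum_{1\le|P|\le R}y_{|P|}\,PGP .
$$

Consider a product vector $\varphi\otimes\chi$ across a cut whose smaller side $S$ carries $\varphi$. There are two cases.

- If $|S|>R$, its fidelity with $|G\rangle$ is at most $2^{-R-1}$. The first two terms of $W_G$ then have non-negative total expectation.
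- If $|S|\le R$, set $|\psi\rangle=(I\otimes\langle\chi|)|G\rangle$. For $P$ supported in $S$, we have $\langle G|P|\varphi\otimes\chi\rangle=\langle\psi|P|\varphi\rangle$. Inequality (7) is homogeneous in $\psi$, so these terms outweigh $-G$.

In both cases, the unused terms are positive semidefinite. Thus $W_G$ is non-negative on all biseparable states.

**Lower bound: detection.** Take $N=\lfloor x/r\rfloor$, with $p$ small. The noisy state is the average of $EGE$ over a random Pauli error $E$, and its fidelity is at least $(1-p)^N$.

The vectors $P|G\rangle$ with $|P|\le R$ are orthonormal, because $2R\le L$. If $E|G\rangle$ is proportional to one of them, then either $E=P$ or $|E|>L-R$. Otherwise it is orthogonal to all of them. Since $Np\le1$, the event $|E|>L-R$ has probability at most $1/(L-R)!$. Consequently,

$$
\operatorname{tr}\big[W_G\,\mathcal D_p^{\otimes N}(G)\big]\le(1-p)^N\Big[-1+\sum_{j=1}^Ry_j\binom Njr^j\Big]+b+\frac{\max_jy_j}{(L-R)!}.
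$$

By Eq. (8), the bracket is below $-\gamma$. Also $(1-p)^N\ge e^{-Nr}\ge1/e$. The right-hand side is therefore negative, and the state has GME. It follows that $\liminf pN_{\max}\ge x$ for every $x<c_*$. ∎

### 4.3 Performance of the cluster-state benchmark

The graph states used above are dense and costly to prepare. The next theorem shows that a chain loses only about 1% of the optimal size. Set $c_{\rm cl}=3\ln(4/3)$.

**Theorem 3.** Let $N\ge2$.

(a) Every PPT mixture, and hence every biseparable state, satisfies $F\le3M/4$. If the state of each shot is biseparable conditional on the earlier shots, the benchmark passes with probability at most $\delta$.

(b) Let $\rho=\mathcal D_p^{\otimes N}(|C\rangle\langle C|)$ with $0<p\le1/20$. Criterion (5) holds whenever

$$
\left(\frac{1-2p/3+p^2/2}{1-p}\right)^N<\frac43. \tag{9}
$$

(c) For independent copies of this state, suppose that $0<\gamma<1$ and

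$$
N\le(1-\gamma)\,c_{\rm cl}\Big(\frac1p-\frac52\Big),\qquad l\ge\frac{2210}{\gamma^2}\ln\frac1\delta .
$$

Then the benchmark passes with probability at least $1-\delta$.

The Markov law is chosen to make the following bound hold.

**Lemma 2.** The eigenvalue $f(s)=\mathbb E(-1)^{u\cdot s}$ of $\Omega$ on $|C_s\rangle$ satisfies $f(s)\ge3^{-k(s)}$.

*Proof.* We have $f(0)=1$. For $s\ne0$, we use induction on the position $n$ of the last $1$ in $s$. If $n\le2$, the initial distribution gives $f(s)=1/3$.

For $n\ge3$, write $\xi_i=(-1)^{u_i}$. The transition rule says that

$$
\mathbb E[\xi_n\mid u_1,\dots,u_{n-1}]=\tfrac16(1+\xi_{n-2})(1+\xi_{n-1}).
$$

Let $s'$ consist of the first $n-3$ bits of $s$, and pad all strings with zeros. Since $\xi(1+\xi)=1+\xi$,

$$
f(s)=\tfrac16\big[f(s'00)+f(s'01)+f(s'10)+f(s'11)\big].
$$

By induction, the first term is at least $3^{-k(s')}$ and each other term is at least $3^{-k(s')-1}$. Hence $f(s)\ge3^{-k(s')-1}$. An interval that covers $n$ covers no position up to $n-3$, so $k(s)\ge k(s')+1$. ∎

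*Proof of Theorem 3.* (a) Let $W=3\Omega-4|C\rangle\langle C|$. It has eigenvalue $-1$ on $|C\rangle$. By Lemma 2, its eigenvalue on any other $|C_s\rangle$ is at least $3^{1-k(s)}$. As in Refs. [6,7], we show that $W$ dominates a bipartite witness for each cut.

Fix a cut and undo the CZ gates that do not cross it. This unitary is local to the two sides and commutes with all $Z_i$. What remains of the chain is a set of isolated vertices and of paths whose vertices alternate between the sides.

In each path, mark the second, fourth, and subsequent even-numbered vertices. Let $w\ge1$ be the total number of marked vertices. The state of a path is proportional to

$$
\sum_z|z\rangle_{\rm marked}\otimes|\bar z\rangle_{\rm unmarked},\qquad
|\bar z\rangle=\prod_{v:\,z_v=1}\ \prod_{t\sim v}Z_t\,|+\cdots+\rangle,
$$

where $t\sim v$ denotes adjacency within the path. The vectors $|\bar z\rangle$ are orthonormal, because $z$ can be recovered from the pattern of $Z$ operators by reading it from left to right. The state therefore consists of $w$ Bell pairs across the cut. Each pair is formed by a marked qubit and an encoded qubit on the other side.

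All products of Bell states on these pairs arise by applying Pauli operators to the marked qubits. On this graph state, $X_v$ acts as $\prod_{t\sim v}Z_t$. A product in which $j$ pairs differ from $\Phi$ thus corresponds to a basis vector $|C_s\rangle$ whose label is supported in $j$ intervals $\{v-1,v,v+1\}$. In particular, $k(s)\le j$.

Define $O=O_-\otimes O_+^{\otimes(w-1)}$ on the pairs, extend it by zero, and restore the CZ gates. By Eq. (4), $O$ has a positive partial transpose across the cut. It is diagonal in the basis $|C_s\rangle$. Its eigenvalue is $-1$ for $j=0$, and at most $3^{1-j}\le3^{1-k(s)}$ for $j\ge1$.

Hence $W\ge O$, and $\operatorname{tr}(W\rho)\ge0$ for every $\rho$ with positive partial transpose across this cut. Convexity gives $3M-4F\ge0$ for all PPT mixtures.

If every shot is conditionally biseparable, each score lies in $[-1,1]$ and has conditional mean at most zero. The Azuma–Hoeffding inequality [14] bounds the probability of passing by $e^{-l\tau^2/2}=\delta$.

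(b) The error-free term gives $F\ge(1-p)^N$. Appendix C proves that $M\le\nu^N$, where $\nu=1-2p/3+p^2/2$. These two bounds show that Eq. (9) implies Eq. (5).

(c) We have

$$
\ln\frac\nu{1-p}\le\frac p3\,\frac{1+3p/2}{1-p}\le\frac p{3(1-5p/2)}.
$$

The bound on $N$ then gives $(\nu/(1-p))^N\le(4/3)^{1-\gamma}$. It also gives $Nr\le c_{\rm cl}$, so $(1-p)^N\ge27/64$. By concavity, $1-(3/4)^\gamma\ge\gamma/4$. The expected score is therefore

$$
\frac{4F-3M}7\ge\frac47\cdot\frac{27}{64}\big[1-(3/4)^\gamma\big]\ge\frac{27\gamma}{448}\ge2\tau .
$$

Hoeffding's inequality bounds the probability of failing by $e^{-l\tau^2/2}=\delta$. ∎

### 4.4 Optimality among partial-transpose criteria

**Proposition 4.** As $p\to0$, the largest $N$ for which some output of $\mathcal D_p^{\otimes N}$ is not a PPT mixture is $(c_{\rm cl}+o(1))/p$.

*Proof.* Theorem 3(a,b) gives the lower bound.

For the upper bound, let $|S|=j$ with $1\le j<N$. The map $\mathrm{id}+3^{j-1}\mathcal T_S$, restricted to $S$, has Choi matrix

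$$
\Phi^{\otimes j}+3^{j-1}\big((I-\Phi)/3\big)^{\otimes j}.
$$

On the subspace with $a$ antisymmetric pairs, its partial transpose has eigenvalue $2^{-j}[(-1)^a+3^{a-1}]\ge0$. Every output of this map therefore has a positive partial transpose across $S|S^c$.

Subtract these maps from Eq. (3) as in the proof of Theorem 1. This shows that every output of the channel is a PPT mixture once

$$
\sum_{j=1}^{N-1}\binom Njr^j3^{1-j}=3\big[(1+r/3)^N-1-(r/3)^N\big]\ge1 .
$$

The left-hand side increases with $N$ and tends to $3(e^{x/3}-1)$ when $p\to0$ and $Np\to x$. This limit exceeds one for $x>c_{\rm cl}$. ∎

Since $c_*>c_{\rm cl}$, Theorem 2 reaches sizes that no PPT-mixture criterion can certify for any state.

Table 1 compares the sizes at realistic error rates. In each case, the benchmark comes within two qubits of the bound for all states.

**Table 1.** Largest GME size under local depolarizing noise. The cluster-state entries give sizes at which the expected score is guaranteed to be positive.

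| $p$ | GHZ state, exact | Cluster-state benchmark | Any state |
|---|---|---|---|
| 3% | 23 | $\ge26$ | $\le28$ |
| 2% | 35 | $\ge41$ | $\le42$ |
| 1% | 71 | $\ge84$ | $\le86$ |
| $p\to0$ | $0.7218/p$ | $0.8630/p$ | $c_*/p$ |
| Source | Eq. (1) | Eq. (9) | Eq. (6), Theorem 2 |

## 5. Discussion

Theorem 1 shows that part of the gap reported in Ref. [1] cannot be closed by better gates, compilation or choice of state. Table 2 evaluates Eq. (6) with $p=3q/2$, where $q$ is the published median readout error. For seven devices, readout error alone places the bound below the register size. For Qmio, the bound equals the reported size.

**Table 2.** Bound on the size that can be certified without mitigation, in a model where every qubit has independent symmetric readout error $q$. The device data are from Ref. [1].

| Device | Available qubits | $q$ (%) | Reported $N^*$ | Bound for any state |
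|---|---|---|---|---|
| ibm_phoenix | 120 | 0.73 | 27 | 78 |
| ibm_basquecountry | 156 | 0.65 | 24 | 88 |
| ibm_pittsburgh | 156 | 0.42 | 21 | 137 |
| IQM Emerald | 54 | 1.24 | 20 | 46 |
| ibm_miami | 120 | 1.99 | 18 | 28 |
| IQM Garnet | 20 | 1.51 | 13 | 37 |
| AQT IBEX Q1 | 12 | 0.22 | 12 | 263 |
| Rigetti Cepheus-1 | 107 | 3.10 | 4 | 18 |
| Qmio | 32 | 12.56 | 3 | 3 |

A standard Chernoff bound [14] also sharpens the certified results of Ref. [1]. If $F_{\rm GHZ}\le1/2$, a random non-identity stabilizer returns $+1$ with probability at most $3/4$. With 2952 shots, a sample mean of at least $0.556$ then has probability at most

$$
\exp\big[-2952\,D_{\rm KL}(0.778\,\|\,0.75)\big]<0.0018 .
$$

The nine binary searches contain at most 45 tests, so this cutoff is valid for all of them simultaneously at 90% confidence. It certifies ibm_pittsburgh at $N=19$, with estimate $0.5745$, and IQM Emerald at $N=16$, with estimate $0.5603$. The number of certified devices rises from four to six, and the largest certified size from 16 to 19.

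The opposite tail rejects $F_{\rm GHZ}\ge1/2$ at level $10^{-3}$ for each of the two largest reported sizes, whose estimates are $0.4377$ and $0.4295$. Sharper statistics therefore cannot make those two runs pass the fidelity test. Certifying such sizes calls for lower noise or a more tolerant test.

### 5.1 Limitations and outlook

- *No new experiment.* The gain over the GHZ benchmark is proved for a noise model. We claim no new hardware record.
- *Noise model.* The soundness statement, Theorem 3(a), needs trusted Pauli measurements but no model of the preparation. The achievable sizes assume an ideal state followed by depolarization. Biased or correlated noise can change the comparison with GHZ states.
- *Median calibration data.* Table 2 is illustrative, since selected qubits may be better than the median. Theorem 1 accepts individual error rates when they are known.
- *Mitigation.* Calibrated readout mitigation and repeated readout fall outside the measurement model of Section 2.1. The results of Refs. [2,3] are therefore consistent with our bound.
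- *Shot cost.* The number of shots is independent of $N$ at a fixed relative distance $\gamma$ from the threshold, but the constant is large. For $\gamma=\delta=0.1$, Theorem 3 asks for about $5\times10^5$ shots, compared with 2952 per size in Ref. [1].
- *The constant.* We characterize $c_*$ exactly and enclose it in an interval of length $0.0011$, but have no closed form for it.

## 6. Conclusion

Under local depolarizing noise, the largest genuinely entangled state has $(c_*+o(1))/p$ qubits, with $c_*\approx0.871$. GHZ states reach about 83% of this size. A linear cluster state reaches about 99% with the same number of entangling gates, and a Markov choice of stabilizers certifies it with a size-independent number of shots. Within this model, little further gain is available from the choice of state or witness. Natural next steps are to run the benchmark on hardware and to determine the optimal size under biased noise.

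## Data availability

No new data were generated. All experimental values are quoted from Ref. [1].

## Appendix A. Bounds on the optimal constant

### A.1 Upper bound

When $\psi=\varphi$ is a stabilizer state, $A_j$ counts its stabilizers of weight $j$. One qubit, a Bell pair and the four-qubit linear cluster state give

$$
(1,1,0,0,0),\qquad(1,0,3,0,0),\qquad(1,0,2,8,5).
$$

Let $x=0.8718$ and $t=x^4/120$. Combine these vectors with the positive coefficients $x$, $(x^2/2-2t)/3$ and $t$. The result is

$$
\Big(x+\frac{x^2}6+\frac{x^4}{360},\ \ x,\ \ \frac{x^2}2,\ \ \frac{x^4}{15},\ \ \frac{x^4}{24}\Big)\in\mathcal K_4 .
$$

Its zeroth coordinate exceeds $0.8718+0.12667+0.00160>1$. Its other coordinates are at most those of $m_4(x)$. Rescaling and adding coordinate vectors gives $m_4(x)\in\mathcal K_4$, so $c_*\le x_4\le0.8718$.

### A.2 Lower bound

We prove that every enumerator, for every $w$, satisfies

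$$
A_0\le A_1+\tfrac13A_2+\tfrac1{11}A_4+\tfrac2{15}\sum_{j\ge5}A_j. \tag{A1}
$$

The proof combines three kinds of inequality. First, normalization gives

$$
2^wA_0\le\sum_jA_j. \tag{A2}
$$

Second, tracing qubit $i$ out of $K$ gives an operator $K_i$ of rank at most two. Hence $A_0=|\operatorname{tr}K_i|^2\le2\|K_i\|_2^2$. Parseval's identity gives $\sum_{P:\,P_i=I}|\operatorname{tr}(PK)|^2=2^{w-1}\|K_i\|_2^2$. Averaging over $i$ yields

$$
2^{w-2}A_0\le\sum_j\Big(1-\frac jw\Big)A_j. \tag{A3}
$$

Third, we use two of Rains's shadow inequalities [15], which can be derived as follows. Pairwise Bell measurements on the product state $\varphi\otimes\psi^*$ give the outcome labelled by $P$ with probability $2^{-w}|\langle\psi|P|\varphi\rangle|^2$. Tensor products of the operators (4) have non-negative expectation on this state.

For even $w$, take $O_-^{\otimes w}$. For odd $w$, take $O_+\otimes O_-^{\otimes(w-1)}$, averaged over the position of $O_+$. We obtain

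$$
\sum_j(-1)^jA_j\ge0\quad(w\text{ even}),\qquad
\sum_j(-1)^j\Big(1-\frac{4j}{3w}\Big)A_j\ge0\quad(w\text{ odd}). \tag{A4}
$$

We now check Eq. (A1) for each $w$.

**Cases $w=1,2$.** Equation (A2) gives $A_0\le A_1$ and $3A_0\le A_1+A_2$, respectively.

**Case $w=3$.** Equation (A3) gives $3A_0\le2A_1+A_2$.

**Case $w=4$.** Equation (A3) gives $12A_0\le3A_1+2A_2+A_3$. Equation (A4) gives $A_3\le A_0-A_1+A_2+A_4$. Together they imply

$$
11A_0\le2A_1+3A_2+A_4.
$$

**Case $w=5$.** Equations (A3) and (A4) read

$$
35A_0\le4A_1+3A_2+2A_3+A_4,
$$

$$
0\le15A_0-11A_1+7A_2-3A_3-A_4+5A_5 .
$$

Three times the first plus twice the second gives

$$
75A_0\le-10A_1+23A_2+A_4+10A_5.
$$

**Case $w\ge6$.** Put $B=\sum_{j\ne0,3}A_j$. In Eq. (A4), all coefficients have absolute value at most one, and the coefficient of $A_3$ is at most $-3/7$. Hence $A_3\le\frac73(A_0+B)$. Equation (A2) then gives $64A_0\le\frac{10}3(A_0+B)$, so $A_0\le B/18$.

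Each case implies Eq. (A1), which therefore holds on every cone $\mathcal K_R$. Thus $m_R(x)\in\mathcal K_R$ requires

$$
1\le x+\frac{x^2}6+\frac{x^4}{264}+\frac2{15}\sum_{j\ge5}\frac{x^j}{j!}.
$$

For $x\le1$, the last sum is at most $x^5/[120(1-x/6)]$. At $x=0.8707$, the right-hand side is less than

$$
0.8707+0.12636+0.00218+0.00066=0.9999.
$$

It increases with $x$, so $c_*\ge0.8707$.

## Appendix B. Graph states with large cut rank

The reduced state of a graph state on a set $S$ is proportional to a projector of rank $2^\kappa$. Here $\kappa$ is the binary rank of the adjacency submatrix between $S$ and its complement [16].

Fix $L$ and choose a graph on $N>2L$ vertices uniformly at random. For a set of size $1\le a\le N/2$, put $t=\min(a,L)-1$. If $\kappa\le t$, some $t$ rows of the submatrix span all its rows. This has probability at most

$$
\binom at\,2^{-(a-t)(N-a-t)}.
$$

We have $a-t\ge a/L$ and $N-a-t\ge N/2-L$. The probability that some set has $\kappa<\min(a,L)$ is therefore at most

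$$
\sum_{a\ge1}\Big(2N\cdot2^{-(N/2-L)/L}\Big)^a .
$$

This tends to zero as $N\to\infty$, so the required graph exists for all large $N$.

## Appendix C. The Markov average under depolarizing noise

Write $M_N=\mathbb E\,\lambda^{|g_u|}$ for the value of $M$ on the depolarized $N$-qubit cluster state. We prove that $M_N\le\nu^N$ for $N\ge2$ and $p\le1/20$, where $\nu=1-2p/3+p^2/2$.

**Transfer matrix.** At an interior site $i$, the string $g_u$ acts as the identity exactly when $u_{i-1}u_iu_{i+1}$ is $000$ or $101$. At an end of the chain, it does so exactly when the two end bits are $00$.

Group consecutive pairs of bits into the classes $\{00\}$, $\{01,11\}$ and $\{10\}$. Then

$$
M_N=\begin{pmatrix}\frac12&\frac\lambda3&\frac\lambda6\end{pmatrix}
\begin{pmatrix}5/6&\lambda/6&0\\0&\lambda/2&\lambda/2\\\lambda/2&1/2&0\end{pmatrix}^{N-2}
\begin{pmatrix}1\\\lambda\\\lambda\end{pmatrix}.
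$$

The characteristic polynomial of the matrix is

$$
h(z)=z^3-\Big(\frac56+\frac\lambda2\Big)z^2+\frac\lambda6z+\frac{\lambda(5-\lambda^2)}{24}.
$$

Set $d=1-\nu$, so that $0\le d\le1/30$. Substitution gives

$$
24\,h(\nu)=p^2\Big(\frac23-20d+12d^2+\frac{64p}{27}\Big)\ge0 .
$$

**Recurrence.** Polynomial division gives $h(z)=(z-\nu)(z^2-\alpha z-\beta)+h(\nu)$, where

$$
\alpha=\frac56+\frac\lambda2-\nu\ge\frac3{10},\qquad
\beta=\alpha\nu-\frac\lambda6\ge\frac{29}{100}-\frac16>0 .
$$

Define $\Delta_N=\nu M_N-M_{N+1}$. By the Cayley–Hamilton theorem,

$$
\Delta_{N+2}=\alpha\Delta_{N+1}+\beta\Delta_N+h(\nu)M_N\qquad(N\ge2). \tag{C1}
$$

**Initial values.** The transfer matrix gives

$$
M_2=\frac{1+\lambda^2}2,\qquad M_3=\frac{5+3\lambda^2+4\lambda^3}{12},\qquad M_4=\frac{25+10\lambda^2+24\lambda^3+13\lambda^4}{72}.
$$

With $\eta=1-\lambda\le1/15$, we have $\nu=1-\eta/2+9\eta^2/32$, and

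$$
\begin{aligned}
\nu^2-M_2&=\eta^2\Big(\frac5{16}-\frac{9\eta}{32}+\frac{81\eta^2}{1024}\Big)\ge0,\\
\Delta_2&=\eta^2\Big(\frac1{32}-\frac{19\eta}{96}+\frac{9\eta^2}{64}\Big)\ge0,\\
\Delta_3&=\eta^2\Big(\frac{17}{288}-\frac{187\eta}{576}+\frac{389\eta^2}{1152}-\frac{3\eta^3}{32}\Big)\ge0 .
\end{aligned}
$$

By Eq. (C1) and induction, $\Delta_N\ge0$ for all $N\ge2$. Hence $M_N\le\nu^{N-2}M_2\le\nu^N$. ∎
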